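\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\Av}{Av}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1:}}

\begin{document}

\title[Tame systems and cotype]
{Representations of tame dynamical systems on Rosenthal spaces of
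almost cotype $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Banach representation, cotype, $l_2$-saturated space,
Rosenthal space, tame system}

\begin{abstract}
Glasner and Megrelishvili proved that the tame compact metric
$G$-spaces are those representable on separable Banach spaces not
containing $l_1$. We show that, for every topological group $G$, the
space can be chosen of cotype $q$ for all $q>2$, with cotype $2$
constants on $n$ vectors growing as slowly as desired. For countable
discrete $G$ it can in addition be chosen $l_2$-saturated. The cotype
estimate is best possible: we construct a tame metric cascade which
is not representable on any space of cotype $2$ not containing $l_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tame systems and the geometry of Banach spaces}

A Banach space is \emph{Rosenthal} if $l_1$ does not embed in it;
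equivalently, by \cite{Ro}, if each of its bounded sequences has a
weakly Cauchy subsequence. A compact $G$-space $X$ is \emph{tame} if
no orbit $fG$, $f\in C(X)$, contains an $l_1$-sequence. The two
notions are tied together by the main theorem of \cite{GM12}.

\begin{fact}[Glasner--Megrelishvili]\label{f:GM}
A compact metric $G$-space is tame if and only if it is representable
on a separable Rosenthal space.
\end{fact}

Parallel theorems match hereditarily non-sensitive (HNS) systems with
Asplund spaces, and weakly almost periodic (WAP) systems with reflexive
spaces \cite{GM06,Me}. All three have been extended to semigroup
actions \cite{GM13} and to locally convex spaces \cite{KM}. Here we go
in another direction and ask how good the space in Fact \ref{f:GM} can
be. It cannot in general be Asplund, because there are tame metric
systems which are not HNS. Its local geometry, however, can be greatly
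improved.

Let $\eps_1,\eps_2,\dots$ be independent uniform signs. Denote by
$c_2(V,n)$ the least constant $C$ such that
\[
\Big(\sum_{j=1}^n\|v_j\|^2\Big)^{1/2}\le
C\Big(\E\Big\|\sum_{j=1}^n\eps_jv_j\Big\|^2\Big)^{1/2}
\qquad(v_1,\dots,v_n\in V).
\]
The space $V$ has \emph{cotype $2$} if $\sup_nc_2(V,n)<\infty$.
\emph{Cotype $q$} is defined in the same way, with the $l_q$-norm on
the left. A space of finite cotype contains neither $c_0$ nor
uniformly isomorphic copies of the spaces $l_\infty^n$. The space $V$
is \emph{$l_2$-saturated} if $l_2$ embeds in each of its closed
infinite dimensional subspaces. This is a very strong way of being
Rosenthal.

\subsection{The main results and earlier work}

Throughout the paper $(\lambda_n)$ is an arbitrary sequence with
$\lambda_n\ge1$ and $\lambda_n\to\infty$.

\begin{thm}\label{t:A}
Let $G$ be a topological group and $X$ a compact metric $G$-space.
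The following conditions are equivalent:
\begin{enumerate}
\item $X$ is tame.
\item $X$ is representable on a separable Rosenthal space $V$ which has
cotype $q$ for every $q>2$ and satisfies $c_2(V,n)\le6\lambda_n$ for
every $n$.
\end{enumerate}
If $G$ is countable and discrete, then in \emph{(2)} one may also
require that $V$ be $l_2$-saturated.
\end{thm}

One would like to have cotype $2$ itself. Rosenthal spaces of cotype
$2$ need not be reflexive: by a theorem of Pisier \cite{Pi} the dual
of the James space is an example. Moreover, every metric cascade
($\Z$-system) is representable on a space of cotype $2$, namely $l_1$.
Nevertheless the two requirements cannot always be met together.

\begin{thm}\label{t:B}
There is a compact metric cascade which is HNS, hence tame, and which
is not representable on any Rosenthal space of cotype $2$.
\end{thm}

Thus in Theorem \ref{t:A} every rate tending to infinity is available,
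and no bounded rate is, already for $G=\Z$.

We deduce Theorem \ref{t:A} from Fact \ref{f:GM} and a lifting theorem
for isometric actions (Theorem \ref{t:lift}): \emph{every Rosenthal,
Asplund or reflexive space is an equivariant quotient of a space $V$
of the same class with $c_2(V,n)\le6\lambda_n$.}

The proof of the lifting theorem builds on several known ideas. One is
the interpolation method of Davis, Figiel, Johnson and
Pe\l czy\'nski \cite{DFJP}, which is also the tool of \cite{GM12}.
Another is the imaginary Riesz product of Salem and Zygmund \cite{SZ}.
Cheng and Liu \cite{CL} recently used these products, together with a
shift along a weighted scale of norms, to prove that Lipschitz-free
spaces over snowflaked metric spaces have finite cotype. Our cotype
estimate has the same mechanism. Infinite dimensional Lipschitz-free
spaces contain $l_1$, however, and our task is to run this mechanism
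without creating $l_1$-sequences.

As to saturation, the closest results concern spaces without a group
action. Argyros and Tolias \cite{AT} showed that every separable
Rosenthal space is a quotient of a hereditarily indecomposable space.
Argyros and Raikoftsalis \cite{AR} showed that every separable
reflexive space is a quotient of a reflexive $l_p$-saturated space,
$1<p<\infty$. From these works we take the idea of forcing strict
singularity by adding long finite $l_1$-sequences; Lemma \ref{l:plus}
is an equivariant version of it. The proof of Theorem \ref{t:B} is of
a different nature. It combines a depth-first construction of trees
with Gaussian shifts.

\subsection{The refined hierarchy}

Table \ref{tab} lists what we obtain for a compact metric $G$-space
(Theorem \ref{t:A} and Corollary \ref{c:others}). All the spaces in it
are separable.

\begin{table}[h]
{\small
\begin{tabular}{|l|l|l|}
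\hline
System & Arbitrary $G$ & Countable discrete $G$\\
\hline
WAP & reflexive, $c_2(V,n)\le6\lambda_n$ & the same\\
\hline
HNS & Asplund, $c_2(V,n)\le6\lambda_n$ & also $l_2$-saturated\\
\hline
Tame & Rosenthal, $c_2(V,n)\le6\lambda_n$ & also $l_2$-saturated\\
\hline
\end{tabular}}
\medskip
\caption{Geometry of the representing space}\label{tab}
\end{table}

By Theorem \ref{t:B} the cotype estimates in the last two rows are
optimal. We make no such claim for the first row. We do not know
whether $l_2$-saturation can be achieved for every topological group.

\section{Dynamical background: representations and quotient maps}

All Banach spaces are real, and $B_V$ is the closed unit ball of $V$.
By a \emph{Banach $G$-space} we mean a Banach space $V$ with a right
action $(v,g)\mapsto vg$ of $G$ by linear isometries whose orbit maps
are norm continuous. The dual action is given by
$\la v,g\psi\ra=\la vg,\psi\ra$. A \emph{representation} of a compact
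$G$-space $X$ on $V$ consists of such an action and a bounded weak$^*$
continuous $G$-map $\alpha:X\to V^*$. It is \emph{faithful} if $\alpha$
is injective, and then $X$ is \emph{representable} on $V$.

A compact metric $G$-space is HNS if for each $\eps>0$ each nonempty
closed invariant set has a nonempty relatively open subset all of
whose translates have diameter less than $\eps$. Such systems are tame
\cite[Section 5]{GM12}. A compact $G$-space $X$ is WAP if all orbits in
$C(X)$ are relatively weakly compact.

\begin{fact}[\cite{GM06,Me}; see also \cite{GM13}]\label{f:others}
A compact metric $G$-space is HNS (respectively, WAP) if and only if it
is representable on a separable Asplund (respectively, reflexive)
space.
\end{fact}

\begin{lem}\label{l:quot}
Let $Q:V\to E$ be a bounded linear equivariant surjection of Banach
$G$-spaces. If $\alpha:X\to E^*$ is a faithful representation, then so
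is $Q^*\alpha:X\to V^*$.
\end{lem}

\begin{proof}
$Q^*$ is bounded, injective, equivariant and weak$^*$ continuous.
\end{proof}

\section{Banach space background: small sets and Gaussian averages}

\subsection{Small sets}

Let $\K$ be the class of Rosenthal spaces, of Asplund spaces, or of
reflexive spaces. Each of them is stable under closed subspaces and
countable $l_2$-sums. A bounded subset $W$ of a Banach space $Z$ is
\emph{$\K$-small} if, respectively:
\begin{itemize}
\item every sequence in $W$ has a weakly Cauchy subsequence;
\item for every countable $W_0\subset W$ the space $Z^*$ is separable
for the seminorm of uniform convergence on $W_0$;
\item $W$ is relatively weakly compact.
\end{itemize}
These properties do not change when $Z$ is enlarged, and $Z\in\K$ if
and only if $B_Z$ is $\K$-small.

\begin{fact}\label{f:DFJP}
Let $W$ be the absolutely convex hull of a $\K$-small subset of $Z$,
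and let $|\cdot|_n$ be the gauge of $2^nW+2^{-n}B_Z$. Then the vectors
$z\in Z$ for which the norm $(\sum_{n\ge1}|z|_n^2)^{1/2}$ is finite
form a Banach space of the class $\K$.
\end{fact}

For the reflexive case see \cite{DFJP}; for the Rosenthal case see
\cite{DFJP} and \cite[Proposition 4.15 and the proof of Theorem
6.3]{GM12}; for the Asplund case see \cite{St} or
\cite[Chapter 1]{Fa}.

\begin{fact}\label{f:crit}
Let $M$ be a set and let $K\subset[-1,1]^M$ be pointwise compact. The
evaluations at the points of $M$ form a $\K$-small subset of $C(K)$ if
and only if, respectively:
\begin{itemize}
\item[(R)] every sequence in $M$ has a subsequence along which all
members of $K$ converge;
\item[(A)] $K|_{M_0}$ is separable in $l_\infty(M_0)$ for every
countable $M_0\subset M$;
\item[(W)] $\lim_i\lim_m\varphi_m(x_i)=\lim_m\lim_i\varphi_m(x_i)$ for
$x_i\in M$ and $\varphi_m\in K$, whenever both sides exist.
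\end{itemize}
\end{fact}

Here (R) comes from dominated convergence and (W) is Grothendieck's
criterion \cite{Gr}. If (A) holds, then $K$ has countable Borel
partitions into sets of arbitrarily small $l_\infty(M_0)$-diameter.
Hence every measure on $K$ acts on $M_0$ as an element of the closed
linear span of $K|_{M_0}$, which gives the nontrivial implication in
the Asplund case.

\subsection{Gaussian vectors and Gaussian averages}

The first lemma is standard.

\begin{lem}\label{l:cov}
Let $C=\sup_nc_2(V,n)<\infty$. Let $\xi$ be a bounded random vector and
$\Gamma$ a centered Gaussian vector, both in a finite dimensional
subspace of $V$, such that $\E\la\xi,\psi\ra^2=\E\la\Gamma,\psi\ra^2$
for all $\psi\in V^*$. Then $\E\|\xi\|^2\le C^2\,\E\|\Gamma\|^2$.
\end{lem}

\begin{proof}
By approximation we may assume that $\xi$ takes finitely many values
$\xi_j$, with probabilities $p_j$. Then $\Gamma$ has the law of
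$\sum_j\eps_j\gamma_j\sqrt{p_j}\,\xi_j$, where the $\gamma_j$ are
independent standard Gaussians. Apply the cotype inequality for fixed
$(\gamma_j)$ and integrate.
\end{proof}

Let $H$ be a separable real Hilbert space and let $\gamma$ be an
isonormal process on $H$, that is, a centered Gaussian process with
$\E\gamma(h)\gamma(h')=\la h,h'\ra$. Put
\[
\W(h)=\exp\big(\gamma(h)-\|h\|^2/2\big).
\]
Then $\E\W(h)=1$ and $\|\W(h)\|_2=e^{\|h\|^2/2}$. We call $f:H\to\R$ a
\emph{Gaussian average} if $f(h)=\E[F\,\W(h)]$, where $F$ is a
measurable function of $\gamma$ with $|F|\le1$. The Gaussian averages
form a convex set. This set is invariant under orthogonal operators on
$H$, because the law of $\gamma$ is.

\begin{lem}\label{l:gauss}
Let $f(h)=\E[F\,\W(h)]$ be a Gaussian average.
\begin{enumerate}
\item For a unit vector $u$, the function $s\mapsto f(su)$ has
derivative $\E[F\gamma(u)]$ at $0$, and its second derivative is
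everywhere at most $2$ in absolute value.
\item Let $H_1,\dots,H_D$ be closed subspaces containing a closed
subspace $H_0$, with the spaces $H_d\ominus H_0$ pairwise orthogonal.
Let $P$ be the orthogonal projection onto $H_0$. Then there is
$d\in\{1,\dots,D\}$ such that
\[
|f(h)-f(Ph)|\le D^{-1/2}e^{\|h\|^2/2}\qquad\text{for all }h\in H_d .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1): Differentiate under the expectation. The second derivative is
$\E[F((\gamma(u)-s)^2-1)\W(su)]$, and $\gamma(u)-s$ is a standard
Gaussian with respect to the density $\W(su)$.

(2): Let $F_d$ be the conditional expectation of $F$ given
$\gamma|_{H_d}$, for $0\le d\le D$. The processes $\gamma|_{H_d}$ are
conditionally independent given $\gamma|_{H_0}$. Hence the variables
$F_d-F_0$ are the projections of $F$ onto pairwise orthogonal subspaces
of $L_2$. By Bessel's inequality $\|F_d-F_0\|_2\le D^{-1/2}$ for some
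$d\ge1$. For $h\in H_d$ we have $f(h)=\E[F_d\W(h)]$ and
$f(Ph)=\E[F_0\W(Ph)]=\E[F_0\W(h)]$. Now use the Cauchy--Schwarz
inequality.
\end{proof}

\section{Three operations on invariant seminorms}\label{s:op}

Let $M$ be a metric space on which $G$ acts from the right by
isometries. Let $L$ be the space of finitely supported real functions
on $M$, with basis $(\delta_x)_{x\in M}$ and action
$\delta_xg=\delta_{xg}$. For $\varphi:M\to\R$ and $\mu\in L$ write
$\la\mu,\varphi\ra=\sum_x\mu(x)\varphi(x)$ and
$(g\varphi)(x)=\varphi(xg)$. For a seminorm $p$ on $L$, let $L_p$ be
the completion of $L/\ker p$.

\begin{defn}
A seminorm $p$ on $L$ is \emph{admissible} if it is $G$-invariant,
$p(\delta_x)\le1$ for all $x$, and $x\mapsto\delta_x$ is uniformly
continuous from $M$ to $L_p$. It is \emph{$\K$-small} if
$\{\delta_x:x\in M\}$ is $\K$-small in $L_p$.
\end{defn}

For admissible $p$ we identify the dual ball of $L_p$ with
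\[
K_p=\{\varphi:M\to\R\ :\ |\la\mu,\varphi\ra|\le p(\mu)
\text{ for all }\mu\in L\}.
\]
This absolutely convex subset of $[-1,1]^M$ is pointwise compact,
$G$-invariant and uniformly equicontinuous. Conversely, a nonempty set
$K\subset[-1,1]^M$ with the last three properties defines an admissible
seminorm $p_K(\mu)=\sup_{\varphi\in K}|\la\mu,\varphi\ra|$. Since
$L_{p_K}$ is a subspace of $C(K)$, the seminorm $p_K$ is $\K$-small
exactly when $K$ satisfies the corresponding condition of Fact
\ref{f:crit}.

\subsection{Interpolation}

\begin{lem}\label{l:flat}
For every admissible $\K$-small $p$ there is an admissible seminorm
$p^\flat$ such that $p\le\frac52p^\flat$ and $L_{p^\flat}\in\K$.
\end{lem}

\begin{proof}
Apply Fact \ref{f:DFJP} to $\{\delta_x:x\in M\}\subset L_p$ and put
$p^\flat=(\sum_n|\cdot|_n^2)^{1/2}$. This seminorm is invariant, and
$|\delta_x|_n\le2^{-n}$ gives $p^\flat(\delta_x)\le1$. Uniform
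continuity follows from
\[
|\delta_x-\delta_y|_n\le\min\{2^{1-n},\,2^np(\delta_x-\delta_y)\}.
\]
As $W\subset B_{L_p}$, we have $p\le\frac52|\cdot|_1\le\frac52p^\flat$.
Finally, $L_{p^\flat}$ is a closed subspace of the space given by Fact
\ref{f:DFJP}.
\end{proof}

\subsection{Riesz products}

The inequality below should be compared with \cite[Lemma 2.3]{CL}. The
role of the factors $\lambda_n$ is to preserve smallness.

\begin{lem}\label{l:sharp}
For every admissible $\K$-small $p$ there is an admissible $\K$-small
seminorm $p^\sharp$ such that, for all $n$ and
$\mu_1,\dots,\mu_n\in L$,
\[
\Big(\sum_{j=1}^np(\mu_j)^2\Big)^{1/2}\le
\sqrt e\,\lambda_n\,\E\,p^\sharp\Big(\sum_{j=1}^n\eps_j\mu_j\Big).
\]
\end{lem}

\begin{proof}
Let $R_n$ be the set of all functions
\[
\frac1{\sqrt e\,\lambda_n}\operatorname{Im}
\prod_{j=1}^n(1+ia_j\varphi_j),\qquad
\varphi_j\in K_p,\quad a\in\R^n,\quad\sum_ja_j^2\le1 .
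\]
The product has modulus at most $\prod_j(1+a_j^2)^{1/2}\le\sqrt e$, so
the members of $R_n$ are bounded by $1/\lambda_n$. They are obtained by
substituting $a,\varphi_1,\dots,\varphi_n$ into one fixed polynomial.
Therefore $R_n$ is pointwise compact, invariant and uniformly
equicontinuous. Since $0\in R_n$ and $1/\lambda_n\to0$, the same holds
for $K=\bigcup_nR_n$. Put $p^\sharp=p_K$.

Conditions (R) and (A) pass at once from $K_p$ to $K$. To check (W),
let $x_i\in M$ and $\Phi_m\in R_{n_m}$. If $(n_m)$ is unbounded, both
iterated limits vanish. Otherwise pass to subsequences for which $n_m$
is constant, the coefficient vectors converge, and both iterated limits
exist for each of the finitely many sequences from $K_p$ involved. Then
apply (W) for $K_p$. So $p^\sharp$ is $\K$-small.

Given $\mu_1,\dots,\mu_n$ and a unit vector $a\in\R^n$, choose
$\varphi_j\in K_p$ with $\la\mu_j,\varphi_j\ra=p(\mu_j)$. Let
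$\Phi_\eps\in R_n$ correspond to the coefficients $\eps_ja_j$.
Expanding the product gives
$\E[\eps_j\Phi_\eps]=a_j\varphi_j/(\sqrt e\,\lambda_n)$. Hence
\[
\sum_ja_jp(\mu_j)=\sqrt e\,\lambda_n\,
\E\Big\la\sum_j\eps_j\mu_j,\Phi_\eps\Big\ra
\le\sqrt e\,\lambda_n\,\E\,p^\sharp\Big(\sum_j\eps_j\mu_j\Big).
\]
Take the supremum over $a$.
\end{proof}

\subsection{Strictly singular extensions}

Recall that an operator is \emph{strictly singular} if it is not
bounded below on any infinite dimensional subspace.

\begin{lem}\label{l:plus}
Let $G$ be countable and let $M=\N\times G$ carry the discrete metric
and the action $(i,g)g'=(i,gg')$. Let $\K$ be the Rosenthal or the
Asplund class, and let $p$ be admissible with $L_p\in\K$. Then there is
an admissible $\K$-small seminorm $p^+\ge p$ for which the natural map
$L_{p^+}\to L_p$ is strictly singular.
\end{lem}

\begin{proof}
Fix a symmetric subadditive length function $|\cdot|$ on $G$ with
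finite balls, and put $r(i,g)=\log(i+|g|)$, where $i\ge1$. The sublevel
sets of $r$ are finite, and
\begin{equation}\label{e:slow}
r(xg)-\log|g|\to0\quad\text{as }|g|\to\infty,\qquad
\text{for each }x\in M.
\end{equation}
For $a<b$ let
$\tau_{a,b}(s)=\min\{1,\operatorname{dist}(s,\R\setminus(a,b))\}$.

List as $\mu_1,\mu_2,\dots$ the rational valued $\mu\in L$ with
$p(\mu)\le1$. Call a sequence of positive integers $a_0<\dots<a_m$
\emph{allowed} if there are indices $i_j\le a_j$, $1\le j<m$, such that
\[
p\Big(\sum_{1\le j<m}t_j\mu_{i_j}\Big)\ge
\frac1{a_0}\sum_{1\le j<m}|t_j|\qquad\text{for all real }t_j .
\]
Initial segments of allowed sequences are allowed. By K\"onig's lemma,
and because $L_p$ does not contain $l_1$,
\begin{equation}\label{e:wf}
\text{no infinite sequence has all its initial segments allowed.}
\end{equation}
Let $K_0$ consist of the functions
\[
\sum_{j=1}^m(\tau_{a_{j-1},a_j}\circ r)\,\varphi_j,\qquad
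(a_0,\dots,a_m)\text{ allowed},\quad\varphi_j\in K_p .
\]
The summands have disjoint supports, so $K_0\subset[-1,1]^M$. Let $K$
be the pointwise closure of $K_p\cup GK_0$. Then $p^+=p_K$ is
admissible and $p^+\ge p$.

\claim{1} \emph{Each $\Phi\in K$ agrees with a member of $K_p$ outside
a finite set.}

As $M$ is countable, we may assume that $\Phi=\lim_kg_k\Phi_k$ with
$\Phi_k\in K_0$, and that either $|g_k|\to\infty$ or $g_k$ is constant.

In the first case put $s_k=\log|g_k|$. At most one of the cutoffs
$\tau_{a_{j-1},a_j}$ of $\Phi_k$ is nonzero at $s_k$. Let $t_k\in[0,1]$
be its value there and $\psi_k\in K_p$ the corresponding function; if
there is none, let $t_k=0$ and $\psi_k=0$. The cutoffs are
$1$-Lipschitz, so by \eqref{e:slow}
\[
|\Phi_k(xg_k)-t_k\psi_k(xg_k)|\le2|r(xg_k)-s_k|\to0 .
\]
Thus $\Phi=\lim_kt_k\,g_k\psi_k\in K_p$.

In the second case we may assume that $g_k$ is the identity. Let
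$a^k_j$ and $\varphi^k_j$ be the data of $\Phi_k$, with $a_j^k=\infty$
and $\varphi_j^k=0$ beyond the last index. Pass to a subsequence such
that, for each $j$, the functions $\varphi_j^k$ converge pointwise and
$a_j^k$ is eventually constant or tends to $\infty$. By \eqref{e:wf}
only finitely many of the limits $a_j=\lim_ka_j^k$ are finite. If none
is, then $\Phi=0$. If $a_m$ is the last finite one, then
$\Phi=\lim_k\varphi^k_{m+1}$ on $\{r\ge a_m+1\}$. This proves Claim 1.

\medskip
By Claim 1, conditions (R) and (A) pass from $K_p$ to $K$. (For (R) it
suffices to consider sequences of distinct points.) So $p^+$ is
$\K$-small.

\claim{2} \emph{The map $L_{p^+}\to L_p$ is strictly singular.}

Suppose that $p^+\le Cp$ on an infinite dimensional subspace $Y$ of
$L_{p^+}$, where $C\ge1$. Put $\eps=1/(8C)$ and take an integer
$a_0\ge8C$. Assume that $a_{j-1}$ has been chosen. The elements of $L$
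supported in $\{r\ge a_{j-1}+1\}$ have a closure of finite codimension
in $L_{p^+}$. Hence there are $z_j\in Y$ with $p(z_j)=3/4$ and a
rational valued $y_j\in L$, supported in that set, with
$p^+(y_j-z_j)\le\eps$. In particular $1/2\le p(y_j)\le1$. Choose $a_j$
so large that $y_j\in\{\mu_i:i\le a_j\}$ and $r\le a_j-1$ on the
support of $y_j$.

The sequence $(a_0,a_1)$ is allowed. Suppose that $(a_0,\dots,a_m)$ is
allowed, and let $\sum_{j=1}^m|t_j|=1$. Choosing $\varphi_j\in K_p$
which norm the vectors $t_jy_j$, we obtain a member of $K_0$ which
shows that $p^+(\sum t_jy_j)\ge1/2$. Then $p^+(\sum t_jz_j)\ge1/4$, and
\[
p\Big(\sum_{j=1}^mt_jy_j\Big)\ge\frac1{4C}-\eps=\frac1{8C}
\ge\frac1{a_0}.
\]
So $(a_0,\dots,a_{m+1})$ is allowed. By induction we contradict
\eqref{e:wf}.
\end{proof}

\section{A cascade of limit periodic sequences}\label{s:X}

Let $\T=\R/2\pi\Z$, with the arc length distance $|\theta-\theta'|$.
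Fix a $2$-Lipschitz function $w:\R\to\R$ which vanishes on $[0,1/4]$
and satisfies $w(s+1)=w(s)+1$. For $k\ge1$ put
\begin{equation}\label{e:BD}
B_k=(k+1)2^{k(k+5)},\qquad D_k=\big\lceil4^k\exp(B_k^2)\big\rceil .
\end{equation}

By a \emph{tree} we mean a finite rooted tree $T$ with the following
additional structure. Each node $t$ has an integer \emph{level} $|t|$.
The root $o$ has some level $k_0\ge1$. A node of level $k-1$ has at
most $D_k$ children, which have level $k$ and are linearly ordered. We
give $T'=T\setminus\{o\}$ the depth-first order: a node precedes its
descendants, and these precede its later siblings. Thus a node together
with its descendants forms an interval.

Suppose we are given a tree $T$, phases $\omega_t\in\T$ for $t\in T$,
and powers of two $q_t\ge2$ for $t\in T'$ which increase strictly in
the depth-first order. Starting from the leaves, define
$A_t:\Z\to\T$ by
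\begin{equation}\label{e:A}
A_t(n)=\omega_t+\pi w(n/q_t)+
\sum_{t'\text{ child of }t}2^{-|t'|}\sin A_{t'}(n).
\end{equation}
We call $\pi w(n/q_t)\in\T$ the \emph{input} at $t$. It has period
$2q_t$ in $n$, and it is omitted when $t=o$.

\begin{defn}
A sequence of the form $A_o\in\T^\Z$ is a \emph{tree sequence of level
$k_0$}. Let $S$ be the shift, $(Sx)(n)=x(n+1)$, and let $X_0$ be the
smallest closed subset of $\T^\Z$ with $SX_0=X_0$ which contains the
tree sequences of all levels.
\end{defn}

Trees with one node show that $X_0$ contains the constant sequences
$\bar\theta$, $\theta\in\T$. Two estimates are immediate from
\eqref{e:A}, for every $t\in T'$:
\begin{itemize}
\item[(i)] changing the input at $t$ by $\delta$ changes $A_o$ by at
most $2^{-|t|}|\delta|$;
\item[(ii)] changing the inputs at $t$ and at its descendants in any
way changes $A_o$ by at most $2^{1-|t|}$.
\end{itemize}
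Since $\sum_t1/q_t\le1$, it follows from (i) that a tree sequence $x$
of level $k_0$ satisfies
\begin{equation}\label{e:lip}
|x(n)-x(n')|\le\pi2^{-k_0}|n-n'| .
\end{equation}

\begin{prop}\label{p:HNS}
Every $x\in X_0$ is a uniform limit of periodic sequences. The cascade
$(X_0,S)$ is HNS.
\end{prop}

\begin{proof}
Write $x=\lim_iS^{n_i}x_i$, where the $x_i$ are tree sequences. If
their levels are unbounded, then $x$ is constant by \eqref{e:lip}. So
we may assume that they all have the same level $k_0$.

Fix $k>k_0$. Divide the non-root nodes of the $i$-th tree into blocks.
Each node of level less than $k$ is a block by itself, and each node of
level $k$ forms a block with its descendants. The blocks are intervals,
and their number is bounded independently of $i$. Pass to a subsequence
such that this number is constant and, for each $j$, both the minimum
and the maximum of $q_t$ on the $j$-th block are either constant or
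tend to infinity. Let $q$ be a power of two exceeding all the constant
values. At most one block has constant minimum and unbounded maximum.
Such an exceptional block consists of a node of level $k$ and its
descendants.

Let $q'>q$ be a power of two. For large $i$, all nodes with
$q<q_t\le q'$ lie in the exceptional block. Let $n\equiv n'\pmod{2q}$,
and compare the inputs at the times $n+n_i$ and $n'+n_i$. Those with
$q_t\le q$ coincide. By (ii), those with $q<q_t\le q'$ account for a
change of at most $2^{1-k}$. By (i), the remaining ones account for at
most $2\pi|n-n'|/q'$. Letting $i\to\infty$ and then $q'\to\infty$, we
get $|x(n)-x(n')|\le2^{1-k}$. Thus $x$ is uniformly within $2^{1-k}$ of
a sequence of period $2q$.

It follows that $X_0$ is separable for the shift invariant metric
$\rho(x,y)=\sup_n|x(n)-y(n)|$. The closed $\rho$-balls are closed in
the product topology. By Baire's theorem, every nonempty closed subset
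of $X_0$ has nonempty relatively open subsets of arbitrarily small
$\rho$-diameter. Since $3\rho$ dominates the compatible metric
$\sum_n2^{-|n|}|x(n)-y(n)|$, the cascade is HNS.
\end{proof}

\section{The main results}

\subsection{Representations on spaces of almost cotype $2$}

\begin{thm}\label{t:lift}
Let $\K$ be the class of Rosenthal, Asplund or reflexive spaces, let
$G$ be a topological group, and let $E\in\K$ be a Banach $G$-space.
\begin{enumerate}
\item There are a Banach $G$-space $V\in\K$ and a bounded linear
equivariant surjection $Q:V\to E$ such that $c_2(V,n)\le6\lambda_n$ for
all $n$, and $V$ has cotype $q$ for all $q>2$. If $E$ is separable,
then so is $V$.
\item If $G$ is countable and discrete, $E$ is separable, and $\K$ is
the Rosenthal or the Asplund class, then $V$ can in addition be chosen
$l_2$-saturated.
\end{enumerate}
\end{thm}

\begin{proof}
Decreasing $\lambda_n$, we may assume that $\lambda_n\le1+\log n$. We
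use the notation of Section \ref{s:op}. For (1) let $M=B_E$ with the
norm metric, and let $\iota:M\to B_E$ be the identity. For (2) let
$M=\N\times G$ and $\iota(i,g)=x_ig$, where $(x_i)$ is dense in $B_E$.
In both cases
\[
p_0(\mu)=\Big\|\sum_x\mu(x)\iota(x)\Big\|_E
\]
is admissible and $L_{p_0}=E$. Define
\[
p_{k+1}=(p_k^\sharp)^\flat\quad\text{in case (1)},\qquad
p_{k+1}=((p_k^+)^\sharp)^\flat\quad\text{in case (2)}.
\]
By Lemmas \ref{l:flat}, \ref{l:sharp} and \ref{l:plus}, every $p_k$ is
admissible, $L_{p_k}\in\K$, and
\begin{equation}\label{e:step}
\sum_{j=1}^np_k(\mu_j)^2\le\frac{25e}4\,\lambda_n^2\,
\E\,p_{k+1}\Big(\sum_{j=1}^n\eps_j\mu_j\Big)^2 .
\end{equation}
Let $V$ be the Hausdorff completion of $L$ for the invariant seminorm
\[
\|\mu\|=\Big(\sum_{k\ge0}2^{-k}p_k(\mu)^2\Big)^{1/2}.
\]
It is isometric to a closed subspace of the $l_2$-sum of the spaces
$L_{p_k}$. Hence $V\in\K$.

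We have $\|\delta_x\|\le\sqrt2$, and $x\mapsto\delta_x$ is continuous
from $M$ to $V$. So $V$ is separable when $M$ is. The orbit maps of the
vectors $\delta_x$ are continuous and these vectors span a dense
subspace, so $V$ is a Banach $G$-space. The natural map
$Q:V\to L_{p_0}=E$ is an equivariant contraction with
$Q\delta_x=\iota(x)$. As the closure of $Q(\sqrt2B_V)$ contains $B_E$,
the map $Q$ is onto.

Multiply \eqref{e:step} by $2^{-k}$ and sum over $k$. This gives
$c_2(V,n)^2\le\frac{25e}2\lambda_n^2\le36\lambda_n^2$. If
$\|v_1\|\ge\dots\ge\|v_n\|$, then for $j\le n$
\[
\sqrt j\,\|v_j\|\le6\lambda_j
\Big(\E\Big\|\sum_{i\le j}\eps_iv_i\Big\|^2\Big)^{1/2}
\le6\lambda_j\Big(\E\Big\|\sum_{i\le n}\eps_iv_i\Big\|^2\Big)^{1/2}.
\]
Since $\sum_j(\lambda_j/\sqrt j)^q<\infty$ for $q>2$, the space $V$ has
cotype $q$.

In case (2), Lemmas \ref{l:flat} and \ref{l:sharp} (with $n=1$) show
that $p_k^+$ is dominated by a multiple of $p_{k+1}$. So the coordinate
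map $V\to L_{p_k}$ factors through $L_{p_k^+}\to L_{p_k}$ and is
strictly singular. Finite sums of strictly singular operators are
strictly singular. Therefore every closed infinite dimensional subspace
$Y\subset V$ contains unit vectors whose first $m$ coordinates are as
small as we please, for any $m$. By a gliding hump argument, $Y$
contains a sequence which is an arbitrarily small summable perturbation
of a normalized disjointly supported sequence in the $l_2$-sum. Such a
sequence spans a copy of $l_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
(2) $\Rightarrow$ (1): This is contained in Fact \ref{f:GM}.

(1) $\Rightarrow$ (2): By Fact \ref{f:GM}, $X$ is representable on a
separable Rosenthal space $E$. Apply Theorem \ref{t:lift} to $E$, and
then Lemma \ref{l:quot}. Part (2) of Theorem \ref{t:lift} gives the
last assertion.
\end{proof}

The same argument, with Fact \ref{f:others} for the first two items,
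gives the following.

\begin{cor}\label{c:others}
\begin{enumerate}
\item Theorem \ref{t:A} holds with ``HNS'' and ``Asplund'' in place of
``tame'' and ``Rosenthal''.
\item The equivalence in Theorem \ref{t:A} holds with ``WAP'' and
``reflexive'' in their place.
\item A compact $G$-space, metrizable or not, which is representable on
a Rosenthal space is representable on a Rosenthal space $V$ with
$c_2(V,n)\le6\lambda_n$ for all $n$.
\end{enumerate}
\end{cor}

\subsection{Cotype $2$ cannot be reached}

Theorem \ref{t:B} follows from Proposition \ref{p:HNS} and the next
result.

\begin{thm}\label{t:collapse}
Let $\alpha:X_0\to V^*$ be a representation of $(X_0,S)$ on a Rosenthal
space $V$ of cotype $2$. Then $\alpha$ takes the same value at all
constant sequences.
\end{thm}

The plan is as follows. Since $V$ is Rosenthal, an orbit in $V$ yields
a weakly null sequence. We label a tree by this sequence in such a way
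that no functional in $B_{V^*}$ is large along a whole branch. Cotype
$2$, applied to the tree sequences of this very tree, then produces
such a functional.

\begin{proof}
Let $U$ be the isometry of $V$ which generates the action, so that
$\la Uv,\alpha(x)\ra=\la v,\alpha(Sx)\ra$. We may assume that
$\alpha(X_0)\subset B_{V^*}$. Suppose that the assertion fails. Then
there is a unit vector $v$ for which the continuous function
$\beta(\theta)=\la v,\alpha(\bar\theta)\ra$ is not constant. So there
are an integer $\kappa\ge1$ and $\tau\in\T$ with
\[
c_0:=\frac1{2\pi}\int_\T\beta(\theta+\tau)\cos\kappa\theta\,d\theta>0 .
\]
Let $C=\sup_nc_2(V,n)\ge1$ and put
\[
c=\frac14\Big(\frac{c_0}{2C}\Big)^3,\qquad s=\frac c2\le1,\qquad
\eta=\frac{c^2}4 .
\]
Choose $k_0\ge1$ so large that $R:=2^{k_0}$ satisfies $R\ge\kappa$ and
$6/R\le\eta$, and that
\begin{equation}\label{e:near}
|\la U^nv,\alpha(x)\ra-\beta(x(n))|\le c_0/2
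\end{equation}
for all $n\in\Z$ and all tree sequences $x$ of level $k_0$. This is
possible because $\la v,\alpha(\cdot)\ra$ is uniformly continuous on
$X_0$ and, by \eqref{e:lip}, $S^nx$ is close to the constant sequence
with value $x(n)$ when $k_0$ is large.

Since $V$ is Rosenthal, there are powers of two $2\le g_1<g_2<\cdots$
with $g_{i+1}\ge8Rg_i$ such that $(U^{g_i}v)$ is weakly Cauchy. Write
$g_{\ell,+}=g_{2\ell-1}$ and $g_{\ell,-}=g_{2\ell}$. The sequence
\[
z_\ell=U^{g_{\ell,+}}v-U^{g_{\ell,-}}v
\]
is weakly null. Call a finite set $A\subset\N$ \emph{large} if some
$\psi\in B_{V^*}$ satisfies $\la z_\ell,\psi\ra\ge\eta$ for all
$\ell\in A$. The empty set is large. By weak$^*$ compactness, no
infinite set has all its finite subsets large.

\claim{1} \emph{There is a tree $T$ with root of level $k_0$, in which
every node $t$ has either $0$ or $D_{|t|+1}$ children, with the
following property. If $T'$ is identified with $\{1,\dots,N\}$ by the
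depth-first order, then for no leaf is the set of non-root nodes on the
path to that leaf large.}

Grow the tree depth-first, starting at the root. When a non-root node
is visited, give it the least unused number. A visited node $t$
receives $D_{|t|+1}$ children if the set of numbers on the path to $t$
(including that of $t$) is large, and no children otherwise. Its
children are then treated in turn, each subtree being completed before
the next is begun. If this process did not stop, the visited nodes
would form an infinite finitely branching tree. By K\"onig's lemma it
would have an infinite branch, and all finite sets of numbers on this
branch would be large. This is impossible, and Claim 1 follows.

\medskip
Let $I=T'\times\{+,-\}$, which we identify with $\{1,\dots,2N\}$ as
above, and let $(e_i)_{i\in I}$ be the standard basis of $\Z^I$. For
$a\in\Z^I$ put
\[
n(a)=\sum_{i\in I}a_ig_i,\qquad v_a=U^{n(a)}v .
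\]
Let $\Lambda=\{0,\dots,R-1\}^I$, and let $\Av_a$ denote the average
over $a\in\Lambda$. For $a\in\Lambda$, the number $n(a)/g_i$ is the sum
of $a_i$, an even integer, and a number in $[0,1/4]$. Hence
\begin{equation}\label{e:digit}
\pi w(n(a)/g_i)=\pi a_i\quad\text{in }\T
\qquad(a\in\Lambda,\ i\in I).
\end{equation}

Take independent uniform phases $\omega_t$, $t\in T$, and independent
uniform signs $\zeta_t$, $t\in T'$. Let $x$ be the random tree sequence
defined by $T$, these phases, and $q_t=g_{t,\zeta_t}$. Each $x(n)$ is
uniformly distributed on $\T$.

To describe the correlations of $x$ we use the Bessel coefficients,
given by $e^{ib\sin\theta}=\sum_{j\in\Z}J_j(b)e^{ij\theta}$. They are
real, $\sum_jJ_j(b)^2=1$, and $J_1(b)\ge b/2-b^3/16\ge b/4$ for
$0\le b\le1$. Let $(m_t)_{t\in T}$ be the integer valued Markov chain
indexed by $T$, independent of the signs, with $m_o=\kappa$ and
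\[
\mathbb P(m_{t'}=j\mid m_t=m)=J_j(2^{-|t'|}m)^2
\qquad(t'\text{ a child of }t);
\]
different children evolve independently given their parent. Let $H$ be
the real $L_2$-space of the joint law of $(m_t)$ and $(\zeta_t)$, and
put
\[
u_a=\prod_{t\in T'}(-1)^{m_ta_{t,\zeta_t}}\in H\qquad(a\in\Z^I).
\]
These functions take the values $\pm1$, and $u_{a+a'}=u_au_{a'}$.

\claim{2} \emph{For $a,a'\in\Lambda$ we have
$\E\,e^{i\kappa(x(n(a))-x(n(a')))}=\la u_a,u_{a'}\ra$.}

Condition on the signs. Put $\Delta_t=A_t(n(a))-A_t(n(a'))$ and
$\chi_t(m)=\E e^{im\Delta_t}$. Since $\Delta_t$ does not involve
$\omega_t$, the variable $A_t(n(a))$ is uniform and independent of
$\Delta_t$. By Parseval's identity,
\[
\frac1{2\pi}\int_\T e^{ib(\sin\theta-\sin(\theta-\Delta))}\,d\theta
=\sum_jJ_j(b)^2e^{ij\Delta}.
\]
Distinct children of a node depend on disjoint sets of phases. So
\eqref{e:A} and \eqref{e:digit} give
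\[
\chi_t(m)=(-1)^{m(a-a')_{t,\zeta_t}}
\prod_{t'\text{ child of }t}\ \sum_jJ_j(2^{-|t'|}m)^2\chi_{t'}(j),
\]
where the first factor is absent for $t=o$. Unwinding this recursion
shows that $\chi_o(\kappa)$ is the expectation of $u_au_{a'}$ over the
Markov chain. Averaging over the signs proves Claim 2.

\medskip
Let $\gamma$ be an isonormal process on $H$, and consider the Gaussian
vector $\Gamma=\Av_a\gamma(u_a)v_a$ in $V$.

\claim{3} $\E\|\Gamma\|\ge2c$.

Put $\xi=\Av_a\sqrt2\cos(\kappa x(n(a)))\,v_a$. We have
$2\cos\theta\cos\theta'=\cos(\theta-\theta')+\cos(\theta+\theta')$. For
$\theta=\kappa x(n(a))$ and $\theta'=\kappa x(n(a'))$ the last term
averages to zero over $\omega_o$. Hence, by Claim 2, $\xi$ and $\Gamma$
have the same second moments. The sequence $x+\bar\tau$ is again a tree
sequence of level $k_0$, so \eqref{e:near} gives
\[
\E\|\xi\|\ge\E\la\xi,\alpha(x+\bar\tau)\ra\ge\sqrt2\,(c_0-c_0/2)
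\ge c_0/2 .
\]
By Lemma \ref{l:cov}, $\E\|\Gamma\|^2\ge(c_0/2C)^2$. On the other hand
$\|\Gamma\|\le\Av_a|\gamma(u_a)|$, so $\E\|\Gamma\|^4\le3$. H\"older's
inequality now yields
$\E\|\Gamma\|\ge(\E\|\Gamma\|^2)^{3/2}/\sqrt3\ge2c$, which is Claim 3.

\claim{4} \emph{There are a Gaussian average $f$ on $H$ and a map
$\Psi:H\to B_{V^*}$ such that}
\begin{gather}
f(s\one)-f(-s\one)\ge2\eta,\label{e:gap}\\
|\la U^{g_i}v,\Psi(h)\ra-f(u_{e_i}h)|\le2/R\qquad(i\in I,\ h\in H).
\label{e:equiv}
\end{gather}

Choose a Borel map $\nu$ with finitely many values from the span of
$\{v_a:a\in\Lambda\}$ to $B_{V^*}$ such that
$\la y,\nu(y)\ra\ge\|y\|/2$. Define
\[
\Phi(h)=\E[\nu(\Gamma)\W(h)],\qquad
\Psi(h)=\Av_a\,(U^{n(a)})^*\Phi(u_ah),
\]
and
\[
f(h)=\la v,\Psi(h)\ra=\Av_a\la v_a,\Phi(u_ah)\ra .
\]
Both $\Phi$ and $\Psi$ take values in $B_{V^*}$. Multiplication by
$u_a$ is an orthogonal operator on $H$, so $f$ is a Gaussian average.
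By Lemma \ref{l:gauss}(1) and Claim 3, the derivative of $f$ at $0$ in
the direction $\one$ is
\[
\Av_a\E\big[\la v_a,\nu(\Gamma)\ra\gamma(u_a)\big]
=\E\la\Gamma,\nu(\Gamma)\ra\ge c .
\]
Taylor's formula gives $f(s\one)-f(-s\one)\ge2sc-2s^2=2\eta$. Next,
\[
\la U^{g_i}v,\Psi(h)\ra
=\Av_a\la v_{a+e_i},\Phi(u_{a+e_i}u_{e_i}h)\ra .
\]
This is the average which defines $f(u_{e_i}h)$, taken over
$\Lambda+e_i$ instead of $\Lambda$. All its terms are bounded by $1$,
so \eqref{e:equiv} holds. This proves Claim 4.

\medskip
We now choose a branch. For $t\in T$ let $H_t\subset H$ consist of the
functions of the variables $(m_r,\zeta_r)$, where $r$ runs over the
non-root nodes on the path to $t$. Thus $H_o=\R\one$. Given these
variables, the pairs $(m_{t'},\zeta_{t'})$ at the children $t'$ of $t$
are independent. So the spaces $H_{t'}\ominus H_t$ are pairwise
orthogonal. Apply Lemma \ref{l:gauss}(2) repeatedly, starting at the
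root. We obtain a path $o=t_{k_0},t_{k_0+1},\dots,t_{k_1}$ which ends
at a leaf, with $|t_k|=k$, such that by \eqref{e:BD}
\begin{equation}\label{e:branch}
|f(h)-f(P_{k-1}h)|\le2^{-k}\qquad
(k_0<k\le k_1,\ h\in H_{t_k},\ \|h\|\le B_k).
\end{equation}
Here $P_k$ is the orthogonal projection onto $H_{t_k}$, which is a
conditional expectation.

\claim{5} \emph{The set $\{t_{k_0+1},\dots,t_{k_1}\}$ is large.}

For $k_0\le k\le k_1$ let $Z_k$ be the indicator of the event
\[
\{m_{t_j}=1\text{ for all }k_0<j\le k\}
\]
divided by its probability. By the Markov property
$P_kZ_l=Z_{\min(k,l)}$, and $Z_{k_0}=\one$. Since $1\le\kappa\le
2^{k_0}$, the probability of the transition into level $j$ is
$J_1(b)^2$ with $2^{-j}\le b\le1$, which is at least $4^{-j-2}$.
Therefore
\[
0\le Z_k\le\prod_{j=1}^k4^{j+2}=2^{k(k+5)}.
\]
Put
\[
h=-\sum_{k_0<j\le k_1}\zeta_{t_j}Z_j .
\]
Fix $l$ with $k_0<l\le k_1$ and a sign $\sigma$, and let
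$i=(t_l,\sigma)\in I$. Where $Z_l\ne0$ we have $m_{t_l}=1$, and hence
$u_{e_i}=-\sigma\zeta_{t_l}$. Thus
\[
h':=u_{e_i}h=\sigma Z_l-\sum_{j\ne l}\zeta_{t_j}u_{e_i}Z_j .
\]
For $j\ne l$ and $j>k$, the sign $\zeta_{t_j}$ is independent of
$u_{e_i}Z_j$ and the variables defining $H_{t_k}$, taken together. So
$P_k$ annihilates the $j$-th term of the sum. It follows that
\[
P_{k_0}h'=\sigma\one,\qquad P_{k_1}h'=h',\qquad
\|P_kh'\|\le(k+1)2^{k(k+5)}=B_k .
\]
Apply \eqref{e:branch} to the vectors $sP_kh'$ and sum over $k$. We get
$|f(sh')-f(\sigma s\one)|\le2^{-k_0}=1/R$. With \eqref{e:equiv}, the
functional $\psi=\Psi(sh)\in B_{V^*}$ therefore satisfies
\[
|\la U^{g_{t_l,\sigma}}v,\psi\ra-f(\sigma s\one)|\le3/R .
\]
This functional depends neither on $l$ nor on $\sigma$. By
\eqref{e:gap},
\[
\la z_{t_l},\psi\ra\ge2\eta-6/R\ge\eta\qquad(k_0<l\le k_1),
\]
which proves Claim 5.

\medskip
Since $t_{k_1}$ is a leaf, Claim 5 contradicts Claim 1.
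\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} S.A. Argyros and Th. Raikoftsalis,
\emph{The cofinal property of the reflexive indecomposable Banach
spaces}, Ann. Inst. Fourier \textbf{62} (2012), 1--45.

\bibitem{AT} S.A. Argyros and A. Tolias,
\emph{Methods in the theory of hereditarily indecomposable Banach
spaces}, Mem. Amer. Math. Soc. \textbf{170} (2004), no. 806.

\bibitem{CL} L. Cheng and C. Liu,
\emph{A coarsely and uniformly universal Banach space with finite
cotype}, arXiv:2612.09743 (2026).

\bibitem{DFJP} W.J. Davis, T. Figiel, W.B. Johnson and
A. Pe\l czy\'nski, \emph{Factoring weakly compact operators},
J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{Fa} M. Fabian,
\emph{G\^ateaux differentiability of convex functions and topology.
Weak Asplund spaces}, Wiley, New York, 1997.

\bibitem{GM06} E. Glasner and M. Megrelishvili,
\emph{Hereditarily non-sensitive dynamical systems and linear
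representations}, Colloq. Math. \textbf{104} (2006), 223--283.

\bibitem{GM12} E. Glasner and M. Megrelishvili,
\emph{Representations of dynamical systems on Banach spaces not
containing $l_1$}, Trans. Amer. Math. Soc. \textbf{364} (2012),
6395--6424.

\bibitem{GM13} E. Glasner and M. Megrelishvili,
\emph{Banach representations and affine compactifications of dynamical
systems}, in: Asymptotic geometric analysis, Fields Inst. Commun.
\textbf{68}, Springer, 2013; arXiv:1204.0432.

\bibitem{Gr} A. Grothendieck,
\emph{Crit\`eres de compacit\'e dans les espaces fonctionnels
g\'en\'eraux}, Amer. J. Math. \textbf{74} (1952), 168--186.

\bibitem{KM} M. Komisarchik and M. Megrelishvili,
\emph{Tameness and Rosenthal type locally convex spaces},
arXiv:2203.02368.

\bibitem{Me} M. Megrelishvili,
\emph{Fragmentability and representations of flows},
Topology Proc. \textbf{27} (2003), 497--544.

\bibitem{Pi} G. Pisier,
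\emph{The dual $J^*$ of the James space has cotype $2$ and the
Gordon--Lewis property}, Math. Proc. Cambridge Philos. Soc.
\textbf{103} (1988), 323--331.

\bibitem{Ro} H.P. Rosenthal,
\emph{A characterization of Banach spaces containing $l_1$},
Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\bibitem{SZ} R. Salem and A. Zygmund,
\emph{On a theorem of Banach},
Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 293--295.

\bibitem{St} C. Stegall,
\emph{The Radon--Nikod\'ym property in conjugate Banach spaces. II},
Trans. Amer. Math. Soc. \textbf{264} (1981), 507--519.

\end{thebibliography}

\end{document}
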